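\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem*{rem}{Remark}
\newtheorem*{sketch}{Plan of the argument}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\cl}[1]{\overline{#1}}
\DeclareMathOperator{\La}{L}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\trdeg}{trdeg}

\title{Uniform bounds for equations in the Hadamard ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

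\begin{document}

\begin{abstract}
Consider a monic equation of degree $d$ whose coefficients are linear recurrences over a number field $k$. Ferretti and Zannier showed that it is solved by a recurrence if it has a root in $k$ at every index, and they asked what happens if this holds only at infinitely many indices. We prove that all solutions come from identities, except for a number bounded in terms of $d$, $[k:\Q]$ and the orders of the recurrences alone. Nothing is assumed on the roots of the recurrences. We also show that the hypothesis of Ferretti and Zannier need only be tested at a bounded number of indices, and that their theorem extends in this form to holonomic sequences. The arithmetic input is Vojta's height inequality, a proof of which has recently been released.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ denotes a number field. A \emph{recurrence} over $k$ of order at most $m$ is a map $b\colon\Z\to k$ subject to a relation
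\begin{equation}\label{rec}
p_e\,b(n+e)+\dots+p_0\,b(n)=0,\qquad e\le m,
\end{equation}
with $p_i\in k$ and $p_0p_e\ne0$. It has a unique expression $\sum B_i(n)\beta_i^n$ with nonzero polynomials $B_i$ and distinct \emph{roots} $\beta_i$. It is \emph{simple} if the $B_i$ are constant. The sequences $\N\to k$ which agree with a recurrence for large $n$ form the \emph{Hadamard ring} $\cH(k)$.

We are concerned with the equation
\begin{equation}\label{eq}
Y^d+b_{d-1}(n)Y^{d-1}+\dots+b_0(n)=0,
\end{equation}
and we write $\cS$ for the set of those $n$ at which it has a root in $k$. The basic result extends Zannier's solution \cite{Z00} of Pisot's $d$-th root conjecture.

\begin{thm*}[Ferretti, Zannier \cite{FZ}]
If the $b_j$ lie in $\cH(k)$ and $\cS$ contains $\N$, then \eqref{eq} is satisfied by an element of $\cH(k')$, for some finite extension $k'$ of $k$.
\end{thm*}

This has since been placed in a theory of Hilbert irreducibility over algebraic groups \cite{Z10}. It is asked in \cite{FZ} whether it is enough that $\cS$ be infinite. Corvaja and Zannier \cite{CZ} obtained results of this kind under a dominant root assumption. The general question has long been known to be connected with a conjecture of Vojta (see \cite{Z05}). A proof of that conjecture was released this month in the preprint \cite{OAI}, and another was announced by Alp\"oge and a collaborator (see the introduction of \cite{Lev}). All the theorems below depend on the following special case.

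\begin{thm*}[Vojta's inequality, {\cite[Theorem A]{OAI}}]
Let $Z$ be a smooth projective variety over a number field $k$, let $H$ be a big divisor on $Z$ and let $\varepsilon>0$. Then $h_{K_Z}(P)\le\varepsilon h_H(P)+O(1)$ for all $P\in Z(k)$ outside a proper closed subset.
\end{thm*}

Applied to a single equation, this leads to finiteness statements in which the bounds depend on the coefficients and the roots of the $b_j$. We claim no novelty for such statements; an effective $d$-th root theorem is announced in the title of the preprint \cite{Goel}, whose text we have not seen. Our aim is a bound which is independent of these data.

\begin{thm}\label{first}
For all $d,m,\delta\ge1$ there is a number $C=C(d,m,\delta)$ with the following property. Suppose that $[k:\Q]\le\delta$ and that the $b_j$ are recurrences over $k$ of order at most $m$. Then there is a modulus $q\le C$ such that:
\begin{enumerate}[i)]
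\item if the $b_j$ are simple, $\cS$ consists of at most $C$ integers together with some full classes modulo $q$, along each of which \eqref{eq} is solved by a recurrence over $k$;
\item in general, to each class $s$ modulo $q$ one can attach $\varphi_s\in k[t,Y]$, monic of degree $\le d$ in $Y$ and of degree $<m$ in $t$, so that for all but at most $C$ integers $n\equiv s\pmod q$
\[
n\in\cS\iff\varphi_s(n,Y)\text{ has a root in }k.
\]
\end{enumerate}
\end{thm}

For instance, the squares in a simple rational recurrence of order $m$ occur along full residue classes and at no more than $C(2,m,1)$ other places. The equation $Y^2=n4^n$ shows that i) fails without simplicity, and suggests allowing algebraic functions of $n$ as coefficients. So write $b_j(n)=\sum_iB_{i,j}(n)\beta_i^n$ and separate the two roles of $n$ by putting
\[
f(t,n,Y)=Y^d+\sum_{i,j}B_{i,j}(t)\beta_i^nY^j\in k[t,Y].
\]
Let $\Gamma$ be the group generated by the $\beta_i$ and $w$ the order of its torsion subgroup. Put $q=w\cdot d!$, and let $\Delta=\Gamma^w$, a free abelian group.

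\begin{defin}
A \emph{formal solution} on the class of $s$ modulo $q$ is a finite sum $a(t,l)=\sum_{\alpha\in\Delta}A_\alpha(t)\alpha^l$, with $A_\alpha\in\cl{k(t)}$, such that $f(t,s+ql,a(t,l))=0$ for all $l\in\Z$. We put $g_s(t,l,Y)=\prod_a(Y-a(t,l))$, the product being over the formal solutions. A solution $(n,y)\in\Z\times k$ of \eqref{eq}, with $n=s+ql$, is \emph{sporadic} if $g_s(n,l,y)\ne0$.
\end{defin}

Sums of this shape form the group algebra $\cl{k(t)}[\Delta]$, which is a domain, so each class has at most $d$ formal solutions. They are permuted by $\Gal(\cl{k(t)}/k(t))$ and their values are integral over $k[t]$. Hence $g_s(t,l,Y)\in k[t,Y]$ for each $l$. Being sporadic does not depend on the representative $s$. Theorem \ref{first} will be deduced from our main result, which is the following.

\begin{thm}\label{main}
Under the assumptions of Theorem \ref{first}, the number of sporadic solutions of \eqref{eq} is bounded in terms of $d$, $m$ and $\delta$ only.
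\end{thm}

\begin{rem}
None of the three parameters can be omitted. One may adjoin to $k$ many of the numbers $\sqrt{2^n+1}$. One may prescribe $m$ consecutive values of a recurrence of order $m$. Finally, for $d\ge2$ the equation $Y+\prod_{i=1}^d(Y-2^i)=2^n$ has the $d$ sporadic solutions $(i,2^i)$.
\end{rem}

Next we return to the hypothesis of \cite{FZ} and enlarge the ring. A sequence $b\colon\N\to k$ is \emph{holonomic} if it satisfies a nontrivial relation \eqref{rec} in which the $p_i=p_i(n)$ are polynomials over $k$. We say that it has \emph{complexity} at most $m$ if $e\le m$, $\deg p_i\le m$ and $p_0p_e$ has no zero in $\N$. Every holonomic sequence has finite complexity once finitely many terms are discarded.

\begin{thm}\label{test}
For all $d,m,\delta\ge1$ there is a number $C'$ with the following property. Suppose that $[k:\Q]\le\delta$ and that \eqref{eq} has a root in $k$ for $n=0,1,\dots,C'$.
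\begin{enumerate}[i)]
\item If the $b_j$ are recurrences over $k$ of order at most $m$, then \eqref{eq} has a solution in $\cH(k)$.
\item If the $b_j$ are holonomic of complexity at most $m$, then \eqref{eq} is satisfied for all $n\in\N$ by a holonomic sequence with values in $k$.
\end{enumerate}
\end{thm}

\begin{thm}\label{density}
Let the $b_j\colon\N\to k$ be holonomic. Then $\cS$ is the union of a set of Banach density zero and finitely many arithmetic progressions, along each of which \eqref{eq} has a holonomic solution with values in $k$.
\end{thm}

\begin{rem}
For $Y^d=b(n)$ with $b$ a polynomial, Theorem \ref{test} is a form of B\"uchi's problem, whose relation to the conjectures of Lang and Vojta was found in \cite{Voj} and \cite{Pas}.
\end{rem}

\begin{rem}
Our proofs give no explicit values for $C$ and $C'$. Nor can we replace density zero by finiteness in Theorem \ref{density}, even after allowing for examples like $Y^2=n4^n$. For the equation $Y^2=2b(n)^2$ over $\Q$ this would be the Skolem--Mahler--Lech theorem for holonomic sequences, which to our knowledge is open.
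\end{rem}

The idea of obtaining uniformity from fibred powers is due to Caporaso, Harris and Mazur \cite{CHM}, and was developed in \cite{Pac}, \cite{AV} and \cite{Ab}. It does not apply directly here, because the coordinate $n$ prevents our varieties from being of general type. We therefore prove a relative form of Abramovich's theorem \cite{Ab}, and exploit the fact that $n$ has much smaller height than $\beta^n$.

The following notation is used throughout.
\begin{description}
\item[$h$] the absolute logarithmic height
\item[$\z$, $\z^{\mathbf a}$] the variables $(z_1,\dots,z_r)$, and a monomial in them
\item[$Q$, $\Omega$] the ultrapowers of $\Q$ and $\cl\Q$ for a fixed nonprincipal ultrafilter on $\N$
\item[$\cl Q$] the algebraic closure of $Q$ in $\Omega$
\item[$K$] an ultraproduct of number fields of bounded degree
\item[$\kappa$] an algebraically closed field of characteristic zero
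\end{description}

\section{Preliminary reductions}

We assume that Theorem \ref{main} fails for some $d,m,\delta$, and reach a contradiction in a series of steps. In this section we condense a sequence of counterexamples into a single equation.

\begin{step}
Reduction to solutions of widely different sizes.
\end{step}

Adjoining the $\beta_i$ multiplies the degree of $k$ by at most $(m!)^d$. So we may assume that $\beta_i\in k$, and we see that $w$ and $q$ are bounded.

\begin{lemma}
Given $R$, every sufficiently numerous finite set of integers contains $l_0,\dots,l_R$ with $|l_1-l_0|\ge R$ and $|l_{j+1}-l_0|\ge R|l_j-l_0|$ for $1\le j<R$.
\end{lemma}

\begin{proof}
Let $D$ be the diameter of the set. Cut its convex hull into four equal intervals and keep one containing at least a quarter of the points. Mark an extreme point of the set at distance at least $D/2$ from this interval. Repeat many times with the points that were kept, and let $l_0$ be one which survives. The distances from $l_0$ of the successive marked points are positive and decrease by a factor of at least $2$ each time. A suitable subset of these points, in reverse order, is as required.
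\end{proof}

Each $n$ gives at most $d$ solutions, and we are free to choose the representative $s$. So for every $R$ there is an equation, over a field $k_R$ of bounded degree, with sporadic solutions $(s+ql_j,y_j)$, $1\le j\le R$, such that $|l_1|\ge R$ and $|l_{j+1}|\ge R|l_j|$.

\begin{step}
Passage to the limit.
\end{step}

We take the ultraproduct over $R$, and say that a property holds \emph{in almost every factor} if the corresponding set of $R$ lies in the ultrafilter. The ultraproduct $K$ of the $k_R$ is a finite extension of $Q$, and $\Q$ is algebraically closed in $Q$. The height extends to $\Omega$, with hyperreal values. Bounded integer parameters, such as $q$, may be assumed constant.

We obtain nonstandard integers $s$ and $l_j$ and elements $y_j\in K$, for $j=1,2,\dots$, such that
\begin{equation}\label{scales}
|l_1|\text{ and all the ratios }|l_{j+1}/l_j|\text{ are infinite.}
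\end{equation}
Put $n_j=s+ql_j$. The ordinary subgroup of $K^*$ generated by the $\beta_i^w$ is torsion-free; let $\gamma=(\gamma_1,\dots,\gamma_r)$ be a basis. The components of the $\gamma_i$ lie in the groups $\Delta$, and
\[
f(t,s+ql,Y)=F(t,\gamma^l,Y),
\]
where $F\in K[t,\z^{\pm1},Y]$ is monic in $Y$ and involves $z_i$ only through $z_i^{d!}$.

We shall use Schmidt's theorem \cite{Sch}: \emph{the number of zeros of a nonzero complex recurrence, no ratio of two distinct roots of which is a root of unity, is bounded in terms of its order.}

\begin{lemma}\label{generic}
A nonzero $\Psi\in\Omega[t,\z^{\pm1}]$ vanishes at only finitely many of the points $(n_j,\gamma^{l_j})$.
\end{lemma}

\begin{proof}
In almost every factor, the monomials in $\z$ occurring in $\Psi$ take at $\gamma$ distinct values in the torsion-free group $\Delta$. Thus Schmidt's theorem applies to $l\mapsto\Psi(s+ql,\gamma^l)$, and bounds its number of zeros independently of the factor.
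\end{proof}

\begin{step}
Exclusion of the unramified case.
\end{step}

After passing to a subsequence, some irreducible factor $\Phi\in\cl Q[t,\z^{\pm1},Y]$ of $F$, monic in $Y$, vanishes at all the points $(n_j,\gamma^{l_j},y_j)$. We call a finite extension of $\kappa(\z)$ \emph{ramified} if the normalization of $\gm^r$ in it is not \'etale over $\gm^r$.

\begin{lemma}\label{ram}
Let $\kappa=\cl{Q(t)}$ and let $y$ be a root of $\Phi$. Then $\kappa(\z,y)$ is ramified over $\kappa(\z)$.
\end{lemma}

\begin{proof}
Otherwise $y\in\kappa(\z^{1/D})$ for some $D$. By Kummer theory the extension generated by $y$ over $\kappa(\z^{d!})$ is then generated by monomials. Its degree is at most $d$, so it lies in $\kappa(\z)$. Being integral, $y$ belongs to $\kappa[\z^{\pm1}]$, and so do its conjugates over $\cl Q(t,\z)$. Hence $\Phi$ splits into linear factors over $\kappa[\z^{\pm1}]$.

This splitting involves only a finite extension of $\cl Q(t)$, so it amounts to finitely many polynomial identities. Therefore, in almost every factor, $\Phi$ divides $F$ and splits over $\cl{\Q(t)}[\z^{\pm1}]$. The substitution $\z=\gamma^l$ turns its roots into formal solutions. It follows that $\Phi(t,\gamma^l,Y)$ divides $g_s(t,l,Y)^d$ in $\cl\Q[t,Y]$ for every $l$. Then $g_s(n_1,l_1,y_1)=0$, whereas $(n_1,y_1)$ is sporadic.
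\end{proof}

\begin{sketch}
Ramification will show that some monomial $\z^{\mathbf a}$ comes from a variety of general type over $\cl{Q(t)}$. Vojta's inequality will then make $(\gamma^{\mathbf a})^{l_j}$ algebraic over the field generated by finitely many fixed parameters and by numbers of much smaller height. By \eqref{scales} each index $j$ uses up one parameter, which cannot go on forever.
\end{sketch}

\section{Fibred powers and heights}

\begin{step}
The part of general type of a field extension.
\end{step}

A finitely generated extension $E/F$ in characteristic zero is \emph{of general type} if the compositum $E\cl F$ is the function field of a variety of general type over $\cl F$. We count points as such varieties, so finite extensions qualify. Two standard facts will be needed (see \cite{Kol} and \cite{Ab2}).
\begin{enumerate}
\item[(G1)] If $E/E_0$ and $E_0/F$ are of general type, so is $E/F$. This is additivity of the Kodaira dimension.
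\item[(G2)] If $E/F$ is of general type and $F'/F$ is finitely generated, then any compositum $EF'$ is of general type over $F'$. Indeed, the generic member of a family of subvarieties covering a variety of general type is of general type.
\end{enumerate}
So a compositum of two extensions of general type is of general type. Hence every finitely generated $E/F$ has a largest subextension of general type, which we denote by $\La(E/F)$. It corresponds to the Lang map of \cite{Ab2}. We have
\begin{equation}\label{descent}
\La(E\cl F/\cl F)=\La(E/F)\,\cl F.
\end{equation}
In fact the left side is stable under $\Gal(E\cl F/E)$, so by Galois descent it is spanned over $\cl F$ by its intersection with $E$.

\begin{lemma}\label{torus}
Let $E/\kappa(\z)$ be finite and ramified. There are $D\ge1$ and a nonzero $\mathbf a\in\Z^r$ such that $\z^{\mathbf a}\in\La(E(\z^{1/D})/\kappa)$.
\end{lemma}

\begin{proof}
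Let $V\to T=\gm^r$ be the corresponding normal cover. We may replace it by a component of its pull-back under $[D]\colon T\to T$. Choosing $D$ so that the degree is minimal, we may assume that all further pull-backs are irreducible.

By purity the branch locus is a nonempty divisor. Let $T_0$ be the identity component of its stabilizer and write $T=T_0\times T'$, where $\dim T'>0$. The cover is \'etale over $T_0\times U$, for a dense open $U\subset T'$. After one more pull-back $\pi_1(T_0)$ acts trivially on the fibres. Then $V=T_0\times W$, where the branch divisor of $W\to T'$ has finite stabilizer.

By Kawamata's structure theorem \cite[Theorem 27]{Kaw}, a normal finite cover of a torus which is not of logarithmic general type has an \'etale cover which is a bundle of tori lying over the cosets of a nontrivial subtorus. Its branch divisor is then invariant under that subtorus. So $W$ is of logarithmic general type.

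Let $u_1,\dots,u_\rho$ be coordinates on $T'$. By bigness there are $M\ge1$ and a space of $M$-canonical forms $\omega$ on $W$, defining a birational map, such that all the forms $\omega$ and $u_i^{\pm1}\omega$ are logarithmic. Let $v$ be a normalized divisorial valuation of $E'=\kappa(W)(u_1^{1/M},\dots,u_\rho^{1/M})$. Logarithmic forms have a pole of order at most $M$ at $v$. If all $v(u_i)$ vanish, then $v$ has a centre on $W$ and $\omega$ is regular at $v$. Otherwise some $|v(u_i)|$ is at least $M$, and again $\omega$ is regular at $v$. Thus $E'$ is of general type. A suitable power of $u_1$ is the required monomial.
\end{proof}

\begin{step}
A relative fibred power theorem.
\end{step}

We quote the following from \cite[Theorem 0.1 and \S3]{Ab}. It is stated there over $\mathbb C$, and holds over $\kappa$ by the Lefschetz principle.

\begin{thm*}[Abramovich]
Let $\mathcal X\to B$ be a smooth projective family of positive-dimensional varieties of general type, with $B$ irreducible. For large $J$ there is a dominant rational map from $\mathcal X^J_B$ to a variety of general type $M_J$, the pointed birational moduli space. It is generically finite on the general fibre $\mathcal X_b^J$. Moreover $\dim M_J>J\dim\mathcal X_b$, unless the fibres over a dense open subset of $B$ are all birational to one another.
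\end{thm*}

\begin{prop}\label{relative}
Let $\cY\to B\times S$ be a dominant morphism of varieties over $\kappa$, with $\dim S>0$. Suppose that $\kappa(\cY)/\kappa(B\times S)$ is of general type and that the generic fibre of $\cY\to B$ is geometrically integral. Let $E$ be the function field of the main component of $\cY^J_B$, and put $\Lambda=\La(E/\kappa(S^J))$. For large $J$:
\begin{enumerate}[i)]
\item $E$ is algebraic over $\Lambda\,\kappa(B)$;
\item if $\cY\to B\times S$ is generically finite and $\Lambda$ is algebraic over $\kappa(S^J)$, then the extensions $\kappa(\cY_b)/\kappa(S)$, for $b$ in a dense open subset of $B$, fall into finitely many isomorphism classes.
\end{enumerate}
\end{prop}

\begin{proof}
For each element of a transcendence basis of $\kappa(S)$, adjoin the square root of a general sextic polynomial in that element. This gives a cover $S'$ of $S$. It is of general type, being generically finite over a product of curves of genus two. Since the sextics are general, the pull-back $\mathcal X$ of $\cY$ to $S'$ still has geometrically integral generic fibre over $B$. This fibre is of general type by (G1). After shrinking $B$ and changing $\mathcal X$ birationally, Abramovich's theorem applies.

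The field $\kappa(M_J)$ lies in $E\,\cl{\kappa(S^J)}$. By (G2) and \eqref{descent} it is algebraic over $\Lambda$. Since the map to $M_J$ is generically finite on the general fibre over $B$, we obtain i).

In case ii) we find $\dim M_J\le J\dim S=J\dim\mathcal X_b$. So the general $\mathcal X_b$ is birational to a fixed variety. By the theorem of Kobayashi and Ochiai \cite{KO}, a fixed variety has only finitely many dominant rational maps to the variety of general type $S'$. Hence there are finitely many possibilities for $\kappa(\mathcal X_b)/\kappa(S)$, and so for its subextensions.
\end{proof}

\begin{step}
A bound for heights over $Q$.
\end{step}

\begin{prop}\label{height}
Let $F_0\subset Q$ be a finitely generated field and $W$ a geometrically integral variety over $F_0$. Let $t\in F_0(W)$ be nonconstant, with $F_0(W)/F_0(t)$ of general type. Then there are $J\ge1$, a real number $c$, a dense open set $O\subset\A^1\times W^J$ and regular functions $\psi_1,\dots,\psi_N$ on $O$, with $O$ and the $\psi_i$ defined over $F_0$, such that:
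\begin{enumerate}[i)]
\item the map $(\nu,\psi_1,\dots,\psi_N)$ has finite fibres, where $\nu$ is the coordinate on $\A^1$;
\item at every point $(\nu,w_1,\dots,w_J)\in O(Q)$ we have
\[
h(\psi_i)\le c\Big(1+\sum_{j=1}^Jh\big(t(w_j)-\nu\big)\Big).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Write $F_0(\nu)=\Q(B)$ and $F_0(\A^1\times W)=\Q(\cY)$. Both varieties are geometrically integral, because $\Q$ is algebraically closed in $Q$. Map $\cY$ to $S=\A^1$ by $t-\nu$. Put $E=F_0(\A^1\times W^J)$, $s_j=t(w_j)-\nu$ and $\Lambda=\La(E/\Q(s_1,\dots,s_J))$. By Proposition \ref{relative} over $\cl\Q$ and by \eqref{descent}, $E$ is algebraic over $\Lambda F_0(\nu)$ for large $J$. If the $\psi_i$ are generators of $\Lambda$ over $\Q$, then i) holds on a dense open set.

Let $Z$ be a smooth projective model of $\Lambda$ over $\Q$ on which the $s_j$ define a morphism to $(\mathbb P^1)^J$. The canonical divisor is big on the generic fibre. So $H=K_Z+c_1\sum_js_j^*\mathcal O(1)$ is big for large $c_1$. Vojta's inequality with $\varepsilon=1/2$ gives
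\[
h_H\le2c_1\sum_jh(s_j)+O(1)
\]
at the rational points of a dense open set $Z^\circ$. As $H$ is big, we may shrink $Z^\circ$ so that the $s_j$ and $\psi_i$ are regular and $h(\psi_i)\le c_2h_H+O(1)$ on it. Thus the inequality in ii) holds on $Z^\circ(\Q)$, and therefore on $Z^\circ(Q)$. Finally, the inclusion $\Lambda\subset E$ maps a small enough $O$ into $Z^\circ$.
\end{proof}

\section{Proof of the main theorem}

\begin{step}
The solutions give points on a variety of general type over $Q(t)$.
\end{step}

We resume the argument of Section 2, with $\kappa=\cl{Q(t)}$. By Lemma \ref{ram} we can apply Lemma \ref{torus} to $\kappa(\z,y)$. The same $D$ and $\mathbf a$ serve for every root $y$ of $\Phi$, since these roots are conjugate over $\cl Q(t,\z)$.

Put $\eta=\gamma^{\mathbf a}$. In almost every factor $\eta$ is an element of $\Delta$ other than $1$, so it has bounded degree and is not a root of unity. By the theorems of Northcott and Kronecker, $h(\eta)$ exceeds a positive real number.

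Passing to a subsequence, assume that $l_j=l^*+Dl_j'$ with a fixed $l^*\in\{0,\dots,D-1\}$. A basis of $K/Q$ allows us to view
\[
P_j=(n_j,\gamma^{l'_j},y_j)\in Q\times K^r\times K
\]
as a $Q$-point of an affine space. Pass to an infinite subsequence whose Zariski closure $X$ over $\cl Q$ is minimal. Then $X$ is irreducible and defined over $Q$, and each proper closed subset contains only finitely many $P_j$. Condition \eqref{scales} still holds.

The entries of the $P_j$ are the values of functions $t,\z',y\in\cl Q(X)$. Put $z_i=\gamma_i^{l^*}(z_i')^D$. By Lemma \ref{generic} the functions $t,\z$ are algebraically independent, and $\Phi(t,\z,y)=0$. Hence $Q(X)\kappa$ contains $\kappa(\z^{1/D},y)$. By Lemma \ref{torus} and \eqref{descent}, $\z^{\mathbf a}$ is algebraic over $\La(Q(X)/Q(t))$.

Write this last field as $Q(W)$. After discarding finitely many indices, the $P_j$ have images $w_j\in W(Q)$, with $t(w_j)=n_j$. Each proper closed subset of $W$ contains only finitely many of them. Choose a finitely generated field $F_0\subset Q$ which contains $s$, and over which $W$, $t$ and a monic equation for $\z^{\mathbf a}$ over $Q(W)$ are defined. Then
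\begin{equation}\label{alg}
\eta^{l_j}\text{ is algebraic over }F_0(w_j)\text{ for all large }j.
\end{equation}

\begin{step}
Descent on the transcendence degree.
\end{step}

Define
\[
L_j=\{\xi\in\Omega:\ h(\xi)/(|l_j|h(\eta))\text{ is infinitesimal}\}.
\]
Since $|l_j|h(\eta)$ is infinite, the usual height inequalities show that $L_j$ is an algebraically closed field. By \eqref{scales},
\begin{equation}\label{jump}
L_j\subset L_{j+1},\qquad\eta^{l_j}\in L_{j+1}\setminus L_j.
\end{equation}

Apply Proposition \ref{height} to $W$. By density we can fix $\nu\in s+\Z$ and indices $j_1,\dots,j_{J-1}$ such that the fibre of $O$ above $(\nu,w_{j_1},\dots,w_{j_{J-1}})$ is not empty. Then
\[
(\nu,w_{j_1},\dots,w_{j_{J-1}},w_j)\in O(Q)
\]
for all large $j$. At this point the heights of the $\psi_i$ are at most a real multiple of $\log|l_j|$, so their values lie in $L_j$. By part i) of the proposition, $w_j$ is algebraic over $F_0L_j$. By \eqref{alg}, so is $\eta^{l_j}$.

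On the other hand, \eqref{jump} shows that $\eta^{l_j}$ is transcendental over $L_j$ and lies in $L_{j+1}$. Therefore
\[
\trdeg(F_0L_{j+1}/L_{j+1})<\trdeg(F_0L_j/L_j)
\]
for all large $j$. These degrees are finite, so we have a contradiction. Theorem \ref{main} is proved.\qed

\section{Proof of the other assertions on recurrences}

\begin{proof}[Proof of Theorem \ref{first}]
Here $k$ is not enlarged. We have seen that $q$ is bounded; fix $s$. The coefficients of a formal solution are $\cl\Q$-linear combinations of its values, so they are integral over $k[t]$. For the same reason $g_s$ has coefficients in the factorial ring $\mathcal R=\cl\Q[t][\Delta]$. It divides the squarefree part of $f(t,s+ql,Y)$ in $\mathcal R[Y]$.

Let $\Theta(t,l)\in\mathcal R$ be the first nonzero principal subresultant of $f(t,s+ql,Y)$ and its derivative in $Y$. A specialization at which $\Theta\ne0$ preserves the number of distinct roots of $f$, so it leaves $g_s$ separable. Choose $l_0$ with $\Theta(t,l_0)\ne0$ and put
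\[
\varphi_s(t,Y)=g_s(t,l_0,Y).
\]
This divides $f(t,s+ql_0,Y)$, so its degrees are as stated. The element $\Theta$ is a polynomial of bounded degree in the coefficients of $f$. Hence Schmidt's theorem shows that $\Theta(n,l)\Theta(n,l_0)\ne0$ for all but boundedly many $n=s+ql$.

For such an $n$, extend $t\mapsto n$ to a $\cl\Q$-homomorphism on the integral closure of $\cl\Q[t]$ in $\cl{k(t)}$. The formal solutions specialize to the roots of $g_s(n,\cdot,Y)$ in $\cl\Q[\Delta]$, and these are permuted by $\Gal(\cl\Q/k)$. Evaluation at $l$ maps them bijectively and equivariantly to the roots of $g_s(n,l,Y)$. Evaluation at $l_0$ does the same for $\varphi_s(n,Y)$. So one of these two polynomials has a root in $k$ exactly when the other has. Together with Theorem \ref{main} this gives ii).

If the $b_j$ are simple, the formal solutions do not involve $t$. If one of them is Galois invariant, it is a recurrence over $k$ solving \eqref{eq} on the whole class. If none is, then $\varphi_s\in k[Y]$ has no root in $k$. This gives i).
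\end{proof}

Call a subset of $\N$ \emph{large} if it has positive upper Banach density. A finite union is large only if one of its members is. If $\mathcal T$ is large, the set of $e\ge1$ for which $\mathcal T\cap(\mathcal T-e)$ is large has bounded gaps, by Khintchine's recurrence theorem and Furstenberg's correspondence principle. In particular this set is large. Choosing $e_1,e_2,\dots$ one after another, we obtain the following principle.
\begin{enumerate}
\item[(R)] Let $\mathcal T$ be large. Let $(s_e)$ be a sequence in an irreducible variety $S$ such that every large set of indices gives a dense subset. Then the tuples $(s_{e_1},\dots,s_{e_J})$ for which $\bigcap_j(\mathcal T-e_j)$ is large are dense in $S^J$.
\end{enumerate}

Vojta's inequality implies Lang's conjecture that rational points on varieties of general type are not dense. Under that conjecture Pacelli \cite[Theorem 1.1]{Pac} proved that \emph{the number of $k$-points on a curve of genus $g\ge2$ is bounded in terms of $g$ and $[k:\Q]$.} Hence such a curve over an ultraproduct $K$ of number fields of bounded degree has finitely many $K$-points.

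\begin{lemma}\label{curves}
Let $\mathcal C$ be an integral curve over $K$ and $t$ a nonconstant function on it. If $\mathcal T=\N\cap t(\mathcal C(K))$ is large, then $K(\mathcal C)=K(t)$.
\end{lemma}

\begin{proof}
The curve is geometrically integral, since it has infinitely many $K$-points. Suppose that $t$ has degree $D_0\ge2$, so that it has a finite branch point $\theta$. Take $J>2D_0$ and distinct $e_1,\dots,e_J$ with $\bigcap(\mathcal T-e_j)$ large. The curve in $\mathcal C^J$ on which all the $t(P_j)-e_j$ agree has a component with infinitely many $K$-points. Let $D$ be the degree of the common function $t(P_j)-e_j$ on the normalization of this component. The ramification above each $\theta-e_j$ contributes at least $D/D_0$. Thus $2g-2\ge D(J/D_0-2)>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{test} i)]
Take the ultraproduct of a sequence of counterexamples with $C'\to\infty$, and fix $s$. By Theorem \ref{first}, $\varphi_s(n,Y)$ has a root in $K$ for all but finitely many $n\in\N$ in the class of $s$. By Lemma \ref{curves} one of the irreducible factors of $\varphi_s$ is linear in $Y$. So in almost every factor $\varphi_s$ has a root in $k[t]$.

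Evaluation at $l_0$ is injective and equivariant on formal solutions. Hence this root comes from a formal solution $a$ fixed by $\Gal(\cl{k(t)}/k(t))$. Its values lie in $k[t]$, so its coefficients are polynomials. Thus $a(s+ql,l)$ is a recurrence over $k$ which solves \eqref{eq} on the class of $s$. Interlacing the $q$ classes gives a solution in $\cH(k)$, a contradiction.
\end{proof}

\section{Equations with holonomic coefficients}

We now prove Theorem \ref{test} ii) and Theorem \ref{density}. The torus is replaced by a linear algebraic group, for which Lemma \ref{torus} is not available. Varieties of general type will instead come from fibre products of shifts of the equation.

Let $A\in GL_N(Q(t))$, and suppose that $A$ and $A^{-1}$ have a common denominator $\rho(t)$ without zeros in $\N$. Let $\sigma(t,g)=(t+1,A(t)g)$, a birational map of $\A^1\times GL_N$. Consider an orbit of $Q$-points $x_n=\sigma^n(x_0)=(n,U_n)$, for $n\in\N$.

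The Zariski closures of its tails stabilize to a set $X$, whose geometric components are permuted cyclically by $\sigma$. If there are $p$ of them, each is the closure of the tail of a residue class modulo $p$. Treating these classes separately, with $\sigma^p$ in place of $\sigma$ and a linear change of $t$, we may assume that $X$ is geometrically irreducible. Two known results then apply.
\begin{enumerate}
\item[(D)] If $Z\subsetneq X$ is closed, the set of $n$ with $x_n\in Z$ is not large. Indeed, by \cite{BGT} it is a finite union of arithmetic progressions and a set of Banach density zero. An infinite progression cannot occur, since finitely many images of $Z$ would then cover a tail of the orbit.
\item[(P)] The generic fibre of $t\colon X\to\A^1$ is, over $\cl Q(t)$, a coset $R(t)G$, where $R\in GL_N(\cl Q(t))$ and $G$ is a connected algebraic subgroup defined over $\cl Q$. This is the description of the Picard--Vessiot ring as a trivial torsor; see \cite[\S1.2 and Proposition 4.1]{PS}.
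\end{enumerate}
So over $\cl Q$, away from finitely many values of $t$, we may identify $X$ with $\A^1\times G$. In these coordinates we write $x_n=(n,g_n)$ and $\sigma^e(t,g)=(t+e,M_e(t)g)$. We put $\kappa=\cl{Q(t)}$.

A \emph{lifting} is an integral variety $V$ over $Q$ with a generically finite dominant morphism $\pi\colon V\to X$ and points $P_n\in V(Q)$ above $x_n$, for $n$ in a large set $\mathcal T$. By (D), any large set of these points is dense in $V$. Lemma \ref{curves}, applied to the algebraic closure of $Q(t)$ in $Q(V)$, shows that the generic fibre of $t\colon V\to\A^1$ is geometrically integral.

\begin{lemma}\label{nogt}
For every lifting, $\La(Q(V)/Q(t))$ is algebraic over $Q(t)$.
\end{lemma}

\begin{proof}
Otherwise this field is $Q(W)$ with $\dim W\ge2$. Shrinking $V$ and $\mathcal T$, we may assume that $V\to W$ is a morphism. Let $w_n$ be the image of $P_n$. Take $J$, $O$ and $\psi=(\psi_i)$ as in Proposition \ref{height}. The complement of $O$, pulled back to $\A^1\times V^J$, maps into a proper closed subset $Z$ of $\A^1\times X^J$.

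Choose a large integer $n_0$ with $\{n_0\}\times X^J\not\subset Z$. By (R), applied to $s_e=x_{n_0+e}$, there are $e_1,\dots,e_J$ such that $\bigcap(\mathcal T-e_j)$ is large and the map
\[
x\mapsto(t(x),\sigma^{e_1}x,\dots,\sigma^{e_J}x)
\]
sends $x_{n_0}$ outside $Z$. By (D) we get $(n,w_{n+e_1},\dots,w_{n+e_J})\in O(Q)$ for a large set of $n$.

At these points $h(\psi_i)\le c(1+\sum h(e_j))$, which is a real number independent of $n$. Only finitely many elements of $Q$ satisfy such a bound. So the points lie in finitely many fibres of $\psi$, and these have dimension at most one. Then the $w_{n+e_1}$ are not dense in $W$, a contradiction.
\end{proof}

\begin{lemma}\label{etale}
Let $V$ be a lifting which is normal and finite over $X$. Then $\pi$ is \'etale over the generic point of $\A^1$.
\end{lemma}

\begin{proof}
Otherwise, by purity, the normalization $V_1$ of $\A^1\times G$ in $\cl Q(V)$ is branched along a divisor $\mathcal D$ which dominates $\A^1$. We work over $\kappa$, so that $t$ is now a constant. Put $B=G$ and $S=\A^1\times G$, and let $\cY$ be the pull-back of $V_1$ under
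\[
B\times S\to\A^1\times G,\qquad(g,(e,M))\mapsto(t+e,Mg).
\]
As a variety over $B$ it is isomorphic to $B\times V_1$. The cover $\cY_g\to S$ is branched along a translate of $\mathcal D$. As $g$ ranges over a dense open set, these translates sweep out a dense subset of $S$. So the conclusion of Proposition \ref{relative} ii) fails, and for large $J$ the field $\Lambda$ is transcendental over $\kappa(S^J)$. Spreading out, we find a dense open $O\subset S^J$ above which every component of every fibre of $\cY^J_B$ dominates a positive-dimensional variety of general type.

For $e$ in a large set, the points $s_e=(e,M_e(t))$ are dense in $S$. Indeed, a nonzero regular function vanishing on them may be taken with coefficients in $\cl Q[t]$. Specializing $t$ to a large integer $n$ gives a nonzero function vanishing at the points $(e,g_{n+e}g_n^{-1})$, against (D).

By (R) we can thus choose $(s_{e_1},\dots,s_{e_J})\in O$ with $\bigcap(\mathcal T-e_j)$ large. The fibre of $\cY^J_B$ above this point is the geometric generic fibre, over $\A^1$, of
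\[
\{(x,v_1,\dots,v_J)\in X\times V^J:\ \pi(v_j)=\sigma^{e_j}x\text{ for all }j\}.
\]
This set has a $Q$-point above $x_n$ for a large set of $n$, so one of its components is a lifting. By the choice of $O$ and \eqref{descent}, this lifting contradicts Lemma \ref{nogt}.
\end{proof}

\begin{prop}\label{lift}
Let $V$ be as in Lemma \ref{etale}. There are $q\ge1$ and a birational map $\tau$ of $V$, defined over $Q$, such that $\pi\tau=\sigma^q\pi$ and:
\begin{enumerate}[i)]
\item $\tau$ is regular wherever $\rho(t)\cdots\rho(t+q-1)\ne0$;
\item for each regular function $u$ on $V$, the functions $u\circ\tau^i$, $i\ge0$, span a space of finite dimension over $Q(t)$.
\end{enumerate}
\end{prop}

\begin{proof}
The geometric generic fibre of $V$ is a connected finite \'etale cover of $G_\kappa$. So it comes from a central isogeny $\widetilde G\to G$ defined over $\cl Q$. Translations of $G$ lift to $\widetilde G$, so the pull-back of $V$ by any power of $\sigma$ has as geometric generic fibre the same Galois cover.

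Choose $q$ with $\mathcal T\cap(\mathcal T-q)$ large. Some component of $\{(v,v'):\pi v'=\sigma^q\pi v\}$ is then a lifting. Its geometric generic fibre is irreducible, so it is a single component of $\widetilde G\times_G\widetilde G$ and projects isomorphically to both factors. This lifting is therefore the graph of a birational map $\tau$. Property i) holds because $V$ is normal and finite over $X$, and $\sigma^q$ is regular on the set in question.

For ii), extend $t\mapsto t+q$ to an automorphism of $\kappa$ over $\cl Q$. Then $\tau$ acts on $\kappa\otimes\cl Q[\widetilde G]$ by this automorphism on the coefficients, followed by a lift of left translation by $M_q(t)$. Such a lift is itself a left translation. Now $u$ lies in $\kappa\otimes\mathcal M$, for some finite-dimensional $\mathcal M\subset\cl Q[\widetilde G]$ stable under left translations. This space contains all the $u\circ\tau^i$, and linear dependence over $\kappa$ implies linear dependence over $Q(t)$.
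\end{proof}

\begin{proof}[Proof of Theorem \ref{test} ii) and Theorem \ref{density}]
Consider an equation whose coefficients have complexity at most $m$, and fix a basis $(\omega_\mu)$ of $k/\Q$. In this basis the relations \eqref{rec} become a first order system over $\Q(t)$. Its matrix $A$ has bounded size and degree. For $\rho$ we may take the product of the norms of the polynomials $p_0p_e$.

With $U_0=1$, each $b_j(n)$ is a $k$-linear form in the entries of $U_n$. Substituting $Y=\sum\omega_\mu Y_\mu$ in \eqref{eq} and expanding in the basis, we obtain an affine scheme $\cV$ over $\Q$, mapping to $\A^1\times GL_N$. This map is finite, since over $\cl\Q$ it is defined by the conjugates of a monic equation. Moreover $n\in\cS$ exactly when $x_n$ lifts to $\cV(\Q)$.

For Theorem \ref{test} ii), take the ultraproduct of a sequence of counterexamples with $C'\to\infty$. For Theorem \ref{density}, discard finitely many terms and take the ultrapower of the given equation. We arrive at the situation of this section. The set $\cS'$ of those $n\in\N$ for which $x_n$ lifts to $\cV(Q)$ is $\N$ in the first case and $\cS$ in the second. As before we may work in one residue class and assume that $X$ is geometrically irreducible.

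Take the components of the restriction of $\cV$ to $X$ which have $Q$-points above a large set of the $x_n$. Their normalizations $V$ are liftings. Outside a set of Banach density zero, every $n\in\cS'$ has the property that $x_n$ lifts to one of the sets $V(Q)$. Apply Proposition \ref{lift} to each $V$, and replace the maps $\tau$ by powers so that $q$ is the same for all of them. Each class modulo $q$ which meets $\cS'$ in a large set then contains some $n_1$ with a point $P\in V(Q)$ above $x_{n_1}$.

The scheme $V$, its map to $\cV$, the point $P$, the map $\tau$ on the open set of Proposition \ref{lift} i), and nontrivial relations $\sum_ic_{i,\mu}(t)\,Y_\mu\circ\tau^i=0$ are described by finitely many polynomial identities. So they exist over $\Q$ in almost every factor. There $\rho$ has no zero in $\N$, so all the points $\tau^lP$ are defined. The sequence
\[
l\mapsto\sum_\mu\omega_\mu Y_\mu(\tau^lP)\in k
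\]
is holonomic, and it solves \eqref{eq} at $n=n_1+ql$ for every $l\ge0$. This proves Theorem \ref{density}.

In the first case every class modulo $q$ is covered. Thus in almost every factor, by interlacing, we get a holonomic solution with values in $k$ for all $n$ beyond a bound independent of the factor. Since $C'\to\infty$, roots in $k$ exist below that bound as well. Altering finitely many terms leaves a sequence holonomic, so these factors are not counterexamples. This contradiction completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} D. Abramovich, \emph{A high fibered power of a family of varieties of general type dominates a variety of general type}, Invent. Math. 128 (1997), 481--494; arXiv:alg-geom/9604024.

\bibitem{Ab2} D. Abramovich, \emph{Lang maps and Harris's conjecture}, Israel J. Math. 101 (1997), 85--91.

\bibitem{AV} D. Abramovich, J. F. Voloch, \emph{Lang's conjectures, fibered powers, and uniformity}, New York J. Math. 2 (1996), 20--34.

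\bibitem{BGT} J. Bell, D. Ghioca, T. Tucker, \emph{The dynamical Mordell--Lang problem for Noetherian spaces}, Funct. Approx. Comment. Math. 53 (2015), 313--328.

\bibitem{CHM} L. Caporaso, J. Harris, B. Mazur, \emph{Uniformity of rational points}, J. Amer. Math. Soc. 10 (1997), 1--35.

\bibitem{CZ} P. Corvaja, U. Zannier, \emph{Some new applications of the Subspace Theorem}, Compositio Math. 131 (2002), 319--340.

\bibitem{FZ} A. Ferretti, U. Zannier, \emph{Equations in the Hadamard ring of rational functions}, arXiv:math/0701772 (2007).

\bibitem{Goel} D. Goel, \emph{Effective growth, Pisot $d$-th root, and sparse Hadamard quotient theorems for linear recurrence sequences}, preprint, Hexagon 2612.01119 (2026).

\bibitem{Kaw} Y. Kawamata, \emph{Characterization of abelian varieties}, Compositio Math. 43 (1981), 253--276.

\bibitem{KO} S. Kobayashi, T. Ochiai, \emph{Meromorphic mappings onto compact complex spaces of general type}, Invent. Math. 31 (1975), 7--16.

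\bibitem{Kol} J. Koll\'ar, \emph{Subadditivity of the Kodaira dimension: fibers of general type}, Adv. Stud. Pure Math. 10 (1987), 361--398.

\bibitem{Lev} A. Levin, \emph{A classical proof of Vojta's conjecture for blowups of abelian surfaces and Silverman's GCD conjecture for elliptic divisibility sequences}, arXiv:2612.27652 (2026).

\bibitem{OAI} OpenAI, \emph{Vojta's conjecture and strong Bombieri--Lang}, preprint, 11 December 2026.

\bibitem{Pac} P. Pacelli, \emph{Uniform boundedness for rational points}, Duke Math. J. 88 (1997), 77--102.

\bibitem{Pas} H. Pasten, \emph{Powerful values of polynomials and a conjecture of Vojta}, J. Number Theory 133 (2013), 2964--2998.

\bibitem{PS} M. van der Put, M. Singer, \emph{Galois theory of difference equations}, Lecture Notes in Math. 1666, Springer, 1997.

\bibitem{Sch} W. M. Schmidt, \emph{The zero multiplicity of linear recurrence sequences}, Acta Math. 182 (1999), 243--282.

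\bibitem{Voj} P. Vojta, \emph{Diagonal quadratic forms and Hilbert's tenth problem}, Contemp. Math. 270 (2000), 261--274.

\bibitem{Z00} U. Zannier, \emph{A proof of Pisot's $d$-th root conjecture}, Ann. of Math. 151 (2000), 375--383.

\bibitem{Z05} U. Zannier, \emph{Diophantine equations with linear recurrences. An overview of some recent progress}, J. Th\'eor. Nombres Bordeaux 17 (2005), 423--435.

\bibitem{Z10} U. Zannier, \emph{Hilbert irreducibility above algebraic groups}, Duke Math. J. 153 (2010), 397--425.

\end{thebibliography}

\end{document}
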